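\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage[body={156mm,245mm}]{geometry}

\begin{document}

\centerline{\bf\large Range of self-organization and intermediate phase}
\centerline{\bf\large in molecular networks and solid electrolytes}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
{\small The intermediate phase of network glasses is rigid but free of extended stress. It has been attributed both to local bonding preferences and to a global avoidance of stress. Here we decide between the two for networks that grow irreversibly in real space. We prove that, in any dimension and for any local growth rule, stress percolates as soon as rigidity does. This includes random bonding, for which the coincidence of the two thresholds was known from simulations. In a three-dimensional chalcogenide network which avoids stress up to a length $l$, the width of the intermediate phase is zero for every finite $l$. It is positive for $l=\infty$, with or without small rings, and we obtain its exact dependence on edge-sharing.}

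\section{Introduction}

A disordered network can adapt its connections while it forms, and a single threshold may then split into two. Covalent glasses offer the best documented example. Mean-field counting of bond-stretching and bond-bending constraints predicts one transition, from floppy to stressed rigid, at the mean coordination number $\bar r=2.4$ \cite{Phillips,Thorpe}. Raman and calorimetric experiments on chalcogenides find two, $\bar r_{c1}$ and $\bar r_{c2}$ \cite{Boolchand}. The interval between them is interpreted as an intermediate phase, in which rigidity percolates and stress does not.

Two kinds of explanation have been given. The first is local. In the size increasing cluster approximation (SICA) of Micoulaut \cite{Mic}, developed with Phillips \cite{MP}, clusters of $l\le4$ units are assembled with Boltzmann weights and selection rules. A window opens when edge-sharing (ES) rings are allowed, and its width is expected to converge as $l\to\infty$. The second is global. Thorpe and co-workers \cite{TJCP} insert bonds one at a time and refuse any bond that creates stress, however large the stressed region would be. Their simulations show a window, as do later variants \cite{CBM,Sartbaeva,Chub} and calculations on adaptive random graphs \cite{BBLS}. On hierarchical lattices Barr\'e finds only a crossover \cite{Barre}.

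Rigorous results are fewer. The rigidity transition of random graphs was established for planar rigidity in \cite{KMT} and recently for higher dimensions by Peled \cite{Peled}, but these graphs have no spatial structure. On lattices, Holroyd proved that rigidity percolates at high bond density, and that free and wired boundary conditions give the same threshold on the triangular lattice \cite{Holroyd}. That stress percolates at this same threshold is a numerical finding \cite{JT,MD,Chub}, for which we know of no proof. Whether local correlations can separate the two thresholds has also remained open.

In this paper, we show that they cannot, if the network grows irreversibly. The proof holds in any dimension and allows arbitrary short-range energies and arbitrary forbidden local motifs. We then follow a Group IV chalcogenide $B_xA_{1-x}$, with $\bar r=2+2x$, as the range $l$ of stress avoidance increases. The limit $l\to\infty$ turns out to be singular. The two transitions separate only at $l=\infty$, where we determine them in terms of the ring content and of one constant of the underlying net. The argument is finally carried over to solid electrolytes.

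\section{Growth rules and exact constraint counting}

\paragraph{Networks.}
We start from a periodic arrangement in $d$ dimensions of sites, constraints and \emph{elements}, with finitely many of each per unit cell. A site is an atom or a rigid body. Elements are the objects added during growth, such as bonds, atoms or double links. Each constraint acts on a few nearby sites and requires a non-empty set of nearby elements. An angular constraint, for instance, requires two bonds. A configuration $\omega$ is a set of elements, together with the constraints whose required elements are all present. The geometry may be periodic, or distorted at random in a translation invariant way, independently of the growth. The second choice includes generic networks.

Mechanics is treated to first order. A displacement $u$ stretches the constraint $e$ by $a_e\cdot u$, and a tension $\lambda_e$ in it balances the forces $\lambda_ea_e$. A uniform translation stretches nothing, so every $a_e$ has zero resultant. A floppy mode is a displacement which stretches no constraint. A self-stress is a set of tensions with $\sum_e\lambda_ea_e=0$ at every site. It is called finite if finitely many $\lambda_e$ are non-zero.

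A \emph{circuit} is a minimal finite set of constraints carrying a non-zero self-stress. Being equal or lying on a common circuit is an equivalence relation on constraints \cite[Ch.~4]{Oxley}. We call its classes \emph{blocks}, and a block containing a circuit a \emph{stressed region}. A finite self-stress is a sum of self-stresses of circuits, by induction on its support. Hence its restriction to any block is again a self-stress.

A \emph{rigid cluster} is a maximal set of sites, every finite part of which is held rigid by a finite subnetwork. A weaker notion will be useful. Let $\phi_o$ be a unit force along the first axis, applied at the site $o$. We say that $o$ is \emph{anchored} if this force can be carried to infinity, that is, if
\begin{equation}\label{anch}
\sum_e\lambda_ea_e=\phi_o
\end{equation}
has a solution, with no restriction on the number or the size of the tensions.

A site $o$ is anchored if and only if every floppy mode $u$ of finite support has $\phi_o\cdot u=0$. One direction follows on multiplying (\ref{anch}) by $u$. For the other, the condition makes $(a_e\cdot u)_e\mapsto\phi_o\cdot u$ a well defined linear form on the elongations produced by displacements of finite support. Extend it to all finitely supported elongation vectors. Its coefficients then solve (\ref{anch}).

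When the sites are bodies or generic points, every site of an infinite rigid cluster is anchored. Indeed, a mode of finite support acts on the cluster as a rigid motion which vanishes far away, hence everywhere.

\paragraph{Local rules.}
Growth starts from the empty configuration, and an absent element $i$ is added at a translation invariant rate $c_i(\omega)$, as in cooperative sequential adsorption \cite{Evans}. We call the rule \emph{local} if the following holds, with constants $c_0>0$ and $J<\infty$ independent of the sample size.
\begin{itemize}
\item[(R1)] There is a family of allowed configurations, closed under removal of elements. The rate $c_i(\omega)$ is zero if $\omega\cup\{i\}$ is not allowed, and lies in $[c_0,1]$ otherwise.
\item[(R2)] Adding $i$ turns at most $J$ other rates to zero. For each $j$ whose rate stays positive, it changes $\ln c_j$ by at most $J_{ij}$, where $\sum_jJ_{ij}\le J$.
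\end{itemize}
Random bonding is the case $c_i=1$. The ingredients of SICA at a finite step are also of this type. One may weight each addition by a Boltzmann factor $\exp(-E/T_f)$, where $T_f>0$ is the fictive temperature and $E$ depends on a bounded neighbourhood. One may also forbid any list of motifs of bounded size.

Let $\tau_i\in[0,\infty]$ be the arrival time of $i$ and $\omega(t)=\{i:\tau_i\le t\}$. By the infinite network we mean any limit of the law of these times on periodic samples of growing size. It is translation invariant.

We need only two consequences of locality. For each $t$ there is a constant $C$ such that, given the history of all other elements up to time $t$,
\begin{gather}
\text{if $\tau_i\le t$, then $\tau_i$ has a density on $[0,t]$ between $1/(Ct)$ and $C/t$,}\label{delay}\\
{\rm P}(\tau_i\le t)\le Ct\,{\rm P}(\tau_i>t).\label{erase}
\end{gather}
To see this, let $\Gamma(\omega)=\sum_{j\notin\omega}c_j(\omega)$. In a finite sample a history has the probability density
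\begin{equation}\label{weight}
\prod_{j\in\omega(t)}c_j\big(\omega(\tau_j^-)\big)\,\exp\Big[-\int_0^t\Gamma(\omega(s))\,ds\Big].
\end{equation}
Move $\tau_i$ within $[0,t]$, or erase $i$. By (R1) the history remains possible. The factor of $i$ changes by a ratio of at most $1/c_0$, the other factors together by at most $e^J$, and $\Gamma$ by at most $2J+1$ at each instant. This gives (\ref{delay}) and (\ref{erase}) with $C=c_0^{-1}e^{J+(2J+1)t}$.

Both statements are inequalities between averages of $G\,{\bf 1}_{\tau_i\in I}$, where $I$ is an interval and $G\ge0$ is a function of the times $\min(\tau_j,t)$, $j\ne i$. They pass to the infinite network for continuous $G$, since $\tau_i$ has density at most 1 on $[0,\infty)$, and then for all $G$ by approximation. In particular no two elements arrive at the same time.

\paragraph{A chalcogenide network.}
To obtain phase boundaries we need a specific glass. Take a diamond net with periodic boundaries, made of $L^3$ cubic cells of unit side. It has $N=8L^3$ nodes and $2N$ links. Each node is a four-fold $B$ atom, or a stripe of $m$ edge-sharing tetrahedra. Such a stripe contains $m-1$ four-membered rings and $2(m-1)$ two-fold $A$ atoms, and still has four outgoing bonds. Each link is a chain of $k$ atoms $A$, with $1\le k\le5$. Networks with variable chain lengths have been simulated in \cite{Sartbaeva}.

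The count can be done exactly. By Tay's theorem \cite{Tay}, rigid bodies joined by generic bars have
\begin{equation}\label{tay}
\max\,[\,6(n-1)-n_{\rm cut}\,]
\end{equation}
non-trivial floppy modes. The maximum runs over partitions of the bodies, $n$ being the number of parts and $n_{\rm cut}$ the number of bars between parts. Equivalently, bars are independent when no set of $n$ bodies carries more than $6(n-1)$ of them, and so every circuit is rigid. By the molecular theorem of Katoh and Tanigawa \cite{KT}, formula (\ref{tay}) also holds for a generic bond-bending network with all coordinations at least two, each atom counting as a body and each bond as five bars.

An optimal partition never splits a four-membered ring, because merging the $q\le4$ parts that meet it gains at least $5q-6(q-1)>0$. A stripe is thus a single body. Cutting $j\ge1$ of the $k+1$ bonds of a chain contributes at most $6(j-1)-5j\le k-5$, with equality when all are cut. A chain therefore contributes $k-5$ if its ends lie in different parts, and 0 otherwise. It is equivalent to $5-k$ bars. We work with this body-bar network, in which stress means stress outside the ES rings.

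Let $f$ and $n_R$ be the numbers of floppy modes and of redundant bars per node, and let $\eta$ be the number of ES rings per $B$ atom. There are $6-f+n_R$ bars per node, hence $4+f-n_R$ chain atoms per node. There are $1-\eta$ nodes and $2\eta$ ring atoms $A$ per $B$ atom. Therefore
\begin{equation}\label{comp}
\frac1x=5-2\eta+(1-\eta)(f-n_R).
\end{equation}

We start with $k=5$ on all links and raise $x$ by removing $A$ atoms. Each link has four removable atoms, and each removal adds one bar. These bars are the elements. Each is tried once, at an independent exponential time, so that a fraction $p=1-e^{-t}$ has been tried at time $t$. In the \emph{rule of range $l$}, a bar is refused if it would complete a circuit that fits in a cube of side $l$. For $l=0$ this is random bonding. For finite $l$ it is a local rule.

For $l=\infty$ every circuit is refused, which is the prescription of \cite{TJCP}. In that case we continue beyond $p=1$ by forcing in each refused bar independently with probability $\varepsilon$. We say that rigidity percolates if the mean fraction of nodes in rigid clusters of diameter above $R$ stays positive as $L\to\infty$ and then $R\to\infty$, and likewise for stress.

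The stripes may lengthen during growth by taking up $BA_2$ units, which leaves the body-bar network unchanged. We allow any continuous non-decreasing $\eta(p)<1$, kept constant during the forced stage.

\section{Results}

We begin with random bonding and local self-organization, which can be treated together. Let $t_s$, $t_a$ and $t_r$ be the times after which the infinite network contains, respectively, an infinite stressed region, an anchored site and an infinite rigid cluster.

\medskip\noindent{\bf Theorem 1.} {\it For every local rule, in any dimension, $t_s\le t_a$ with probability one. If the sites are bodies or generic points, then $t_s\le t_a\le t_r$. For generic body-bar networks, which include bond-bending networks in the representation above, and for generic planar central-force networks,}
\begin{equation}\label{equal}
t_s=t_a=t_r .
\end{equation}

The density of elements is continuous in $t$. There is thus no interval of compositions in which rigidity percolates and stress does not.

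Suppose that $o$ is anchored. We call a site $v$ a \emph{bottleneck} if every solution of (\ref{anch}) has a non-zero tension on some constraint acting on $v$. We shall show that a network which was already anchored a moment earlier has finitely many bottlenecks, whereas a network with only finite stressed regions has infinitely many.

\paragraph{Step 1.} {\it Fix $s<t$ and $o$. Almost surely, if $o$ is anchored in $\omega(s)$, it has finitely many bottlenecks in $\omega(t)$.}

Condition on the geometry and on $\omega(t)$, and suppose that $o$ is anchored in $\omega(t)$ with infinitely many bottlenecks. Let $I_v$ be the set of elements required by the constraints of $\omega(t)$ acting on $v$. These elements lie near $v$, and their number is at most a constant $\Delta$. We can thus choose infinitely many bottlenecks with disjoint sets $I_v$.

By (\ref{delay}), each element of $\omega(t)$ arrived after $s$ with probability at least $q=(t-s)/(Ct)$, whatever the other arrival times. The probability that none of $n$ chosen sets arrived entirely after $s$ is at most $(1-q^\Delta)^n$, which tends to zero. So almost surely some bottleneck $v$ has no constraint in $\omega(s)$. A solution of (\ref{anch}) in $\omega(s)$ would then be a solution in $\omega(t)$ avoiding $v$. Hence $o$ is not anchored in $\omega(s)$.

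\paragraph{Step 2.} {\it For almost every $t$, the network $\omega(t)$ is almost surely regular. By this we mean that any self-stress agrees, on any given finite set of constraints, with a finite self-stress.}

We compare a surface with a volume. This is the idea used for free and wired boundary conditions in \cite{Grimmett,Holroyd}, here applied along the history of the growth. For $i\in\omega$, let $F_i$ be the set of constraints of $\omega$ that require $i$. Let $S_i$ and $S_i^0$ be the spaces of restrictions to $F_i$ of all self-stresses and of the finite ones. Put
\[
\delta_i(\omega)=\dim S_i-\dim S_i^0\ge0 .
\]

Take a cube $\Lambda$ of side $M$, and consider tensions on the constraints of $\omega(t)$ that act on at least one site of $\Lambda$. Let $D(t)$ be the dimension of the space of those in equilibrium at the sites of $\Lambda$. Let $D^0(t)$ be the dimension of the subspace in equilibrium everywhere. The extra conditions concern only sites near the surface, so $0\le D-D^0\le{\rm const}\cdot M^{d-1}$.

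When an element $i$ arrives, each space grows by the dimension of its restriction to the new constraints, since the kernel of that restriction is the old space. Hence $D-D^0$ never decreases. Suppose that $i$ lies in $\Lambda$, outside a surface layer of fixed thickness. Every self-stress restricts to a member of the first space, so $D$ grows by at least $\dim S_i$. Every member of the second space is a finite self-stress, so $D^0$ grows by at most $\dim S_i^0$. Summing over these inner elements gives
\begin{equation}\label{surface}
\sum_i{\bf 1}_{\tau_i<\infty}\,\delta_i(\omega(\tau_i))\le{\rm const}\cdot M^{d-1}.
\end{equation}
Each element has of order $M^d$ translates in this sum, and they have equal averages. Letting $M\to\infty$, we find that $\delta_i(\omega(\tau_i))=0$ almost surely when $\tau_i<\infty$.

Now fix $T$. For $t\le T$, the quantity $\delta_i(\omega(t)\cup\{i\})$ depends only on the geometry and on the history of the other elements. By (\ref{delay}),
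\[
{\rm E}\Big[{\bf 1}_{\tau_i\le T}\int_0^T\delta_i(\omega(t)\cup\{i\})\,dt\Big]
\le CT\,{\rm E}\big[{\bf 1}_{\tau_i\le T}\,\delta_i(\omega(\tau_i))\big]=0 .
\]
Thus, for almost every $t$, almost surely $\delta_i(\omega(t))=0$ for all $i\in\omega(t)$. By (\ref{erase}), an event of probability zero for $\omega(t)$ keeps probability zero when a given element is erased. So all $\delta_i$ also vanish in every network obtained from $\omega(t)$ by erasing finitely many elements.

Let $\lambda$ be a self-stress of $\omega(t)$ and let $i_1,\dots,i_n\in\omega(t)$. Subtract a finite self-stress that agrees with $\lambda$ on $F_{i_1}$. The remainder is a self-stress of $\omega(t)\setminus\{i_1\}$. Repeat the operation in that network with $i_2$, and so on. The sum of the subtracted terms is a finite self-stress which agrees with $\lambda$ on $F_{i_1}\cup\dots\cup F_{i_n}$. Any finite set of constraints lies in such a union, so $\omega(t)$ is regular.

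\paragraph{Step 3.} {\it In a regular network whose blocks are all finite, an anchored site has infinitely many bottlenecks.}

Let $\lambda$ solve (\ref{anch}). For each block $K$, define the load it carries,
\begin{equation}\label{load}
\phi_K=\sum_{e\in K}\lambda_ea_e ,\qquad\text{so that}\qquad \sum_K\phi_K=\phi_o .
\end{equation}
Two solutions differ by a self-stress. By regularity, this difference agrees on $K$ with a finite self-stress, whose restriction to $K$ is itself a self-stress. Hence $\phi_K$ is the same for all solutions. It follows that every site at which some $\phi_K$ is non-zero is a bottleneck.

Each $\phi_K$ has zero resultant and $\phi_o$ does not, so infinitely many $\phi_K$ are non-zero. A site meets only finitely many blocks. There are therefore infinitely many bottlenecks.

\paragraph{End of the proof.}
Choose a countable dense set of times to which Step 2 applies. Almost surely, Steps 1 and 2 hold for all sites and all $s<t$ in this set. If $\omega(s)$ has an anchored site, Step 3 then shows that $\omega(t)$ has an infinite block. Anchoring and infinite blocks both persist when constraints are added, so $t_s\le t_a$. The inequality $t_a\le t_r$ was obtained in Section 2.

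Circuits are rigid in generic body-bar networks and, by Laman's theorem \cite{Laman}, in generic planar ones. A stressed region is the union of the circuits through any one of its constraints, so it lies in one rigid cluster. This gives $t_r\le t_s$ and proves Theorem 1.

\medskip
Simulations often follow contiguous stressed bonds inside the percolating rigid cluster \cite{CBM}. In the two cases of (\ref{equal}), their threshold lies between $t_r$ and $t_s$ and is therefore the same.

We now turn to the chalcogenide network and let the range of self-organization increase.

\medskip\noindent{\bf Theorem 2.} {\it There are constants $p_c<1$ and $f_c>0$, independent of $l$ and of the ring content, with the following properties. Write $\eta_1=\eta(p_c)$ and $\eta_2=\eta(1)$.
\begin{itemize}
\item[(i)] For every finite $l$, rigidity and stress have the same threshold $p=p_c$.
\item[(ii)] For $l=\infty$, rigidity does not percolate when $\bar r<\bar r_{c1}$. When $\bar r_{c1}<\bar r\le\bar r_{c2}$ it percolates, and there is no stress outside the ES rings. Stress percolates for every $\bar r>\bar r_{c2}$. The boundaries are
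\begin{equation}\label{bounds}
\bar r_{c1}=2+\frac{2}{5-2\eta_1+(1-\eta_1)f_c},\qquad
\bar r_{c2}=2+\frac{2}{5-2\eta_2}.
\end{equation}
\item[(iii)] For $0<l<\infty$ and every $p$, one has $n_R\le6/l$, and $\bar r$ exceeds its value for $l=\infty$ by at most $4/(3l)$.
\end{itemize}}

\paragraph{The rigidity transition.}
A refused bar is a linear combination of accepted ones. At given $p$, the floppy modes and the rigid clusters are therefore those of random bonding, whatever $l$. For $l=\infty$ this correspondence is known \cite{Chub}. Let $p_c$ be the rigidity threshold of random bonding. Statement (i) follows from Theorem 1.

Call a link \emph{locked} if its two ends belong to one rigid cluster. When all bars are present, a large cube has nearly 8 bars per node, more than 6. It thus contains a circuit, which locks a link. All links of the diamond net are equivalent by symmetry, so there is a length $b$ such that
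\begin{equation}\label{lock}
\text{the set of all bars within distance $b$ of a link locks that link.}
\end{equation}
The links for which all these bars are present form a percolation model with finite range of dependence, whose density tends to 1 with $p$. Such a model percolates at high enough density \cite{LSS}. Hence $p_c<1$.

The density $f(p)$ has a non-random limit as $L\to\infty$. Indeed, cutting the sample into large independent cubes changes the rank by at most the number of bars cut. The limit is continuous, since a bar removes at most one mode. It is strictly decreasing, since a positive density of isolated nodes receive their first bar in any interval of $p$. Isolated nodes also give $f(p)\ge6(1-p)^{16}$, so that
\[
f_c\equiv f(p_c)>0 .
\]
By (\ref{lock}), a large sample is entirely rigid at $p=1$, and $f(1)=0$.

For $p>p_c$, a positive fraction of the nodes are held rigid to arbitrarily distant nodes by finite subnetworks. Rigidity then percolates in large samples as well. For $p<p_c$, Theorem 1 shows that no node of the infinite random network is anchored. With probability tending to 1 as $R\to\infty$, a node is then displaced by a floppy mode confined within distance $R$, and its rigid cluster cannot extend further. So $p_c$ is also the rigidity threshold for $l=\infty$.

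For $l=\infty$ we have $n_R=0$ up to $p=1$. By (\ref{comp}), $\bar r$ increases continuously and strictly with $p$, and its values at $p_c$ and at 1 are those of (\ref{bounds}). In the forced stage $f=0$ and $n_R=2\varepsilon$, so $\bar r>\bar r_{c2}$ means $\varepsilon>0$.

\paragraph{The stress transition.}
Theorem 1 is not available for $l=\infty$, because one bar can block arbitrarily many others. We argue directly, by adding the forced bars in several rounds across nested shells. A similar device is used for connectivity in \cite{BT}.

Let $\omega_1$ be the rigid network reached at $p=1$. Take two nodes $o$ and $z$ at a distance of order $L$, distances being measured in the maximum norm. Apply $\phi_o$ at $o$, and the balancing force and torque at $z$. Bottlenecks now refer to this load, in the network completed by the forced bars. Let $v$ be a node at distance $\rho$ from the nearer of $o$ and $z$. We claim that, for constants $c>0$ and $\rho_0$ independent of $L$ and $\omega_1$,
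\begin{equation}\label{tail}
{\rm P}(v\text{ is a bottleneck})\le16\,(1-\varepsilon/16)^{c\rho}\qquad(\rho\ge\rho_0).
\end{equation}

Let $\omega'$ be any network which contains the bars of $\omega_1$ not acting on $v$, and in which $o$ and $z$ are not mutually rigid. Consider a cube centred on $v$, of half-side between 2 and $\rho/2$. Some link within a fixed distance of its surface must be unlocked.

Otherwise, the nodes within distance 1 of the surface would form a rigid shell. Take a floppy mode of $\omega'$, subtract the rigid motion of the shell, and set the result to zero inside the shell. This displacement stretches no bar of $\omega_1$. It is thus a rigid motion, and it vanishes because it does so on the shell. Every floppy mode of $\omega'$ would then move $o$ and $z$ rigidly together, a contradiction.

By (\ref{lock}), an unlocked link has within distance $b$ a bar that is linearly independent of $\omega'$. Taking cubes spaced by a large constant, we find at least $c\rho$ distinct such bars, none acting on $v$. They do not belong to $\omega_1$, so they are all refused bars.

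The forced bars may be taken to contain the union of 16 independent rounds, each of probability $\varepsilon/16$. Delete the bars at $v$, which lowers the rank of $\omega_1$ by at most 16. Then add the rounds in turn, omitting bars at $v$. As long as $o$ and $z$ are not mutually rigid, a round fails to raise the rank with probability at most $(1-\varepsilon/16)^{c\rho}$. Sixteen increases would restore the full rank. So, unless a round fails, $o$ and $z$ become mutually rigid without any bar at $v$. This proves (\ref{tail}).

Summing (\ref{tail}) over $v$, we find a length $R(\varepsilon)$, independent of $L$, such that with probability at least $1/2$ all bottlenecks lie within $R$ of $o$ or of $z$. Decompose the load over blocks as in (\ref{load}). A finite network is regular, so each $\phi_K$ acts only on bottlenecks. The total force near $o$ is non-zero, hence some $\phi_K$ has a non-zero resultant there. Its overall resultant is zero, so it also acts near $z$. The block $K$ is then a stressed region joining the two neighbourhoods.

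By translation invariance, a mean fraction at least ${\rm const}/R^3$ of the nodes lies in stressed regions of diameter of order $L$. This completes the proof of (ii).

\paragraph{Convergence with the range.}
A plane normal to a cubic axis cuts 4 links, or at most 16 bars, per unit area. Dividing space into cubes of side $l$ thus cuts at most $48/l$ bars per unit cell, that is $6/l$ per node. Under the rule of range $l$ the remaining bars contain no circuit, so $n_R\le6/l$.

Let $x_l$ and $x_\infty$ be the concentrations at the same $p$. By (\ref{comp}), the mean coordination numbers differ by $2x_lx_\infty(1-\eta)n_R$. Both concentrations are at most $1/3$, which gives (iii) and ends the proof of Theorem 2.

\medskip
The composition and the density of redundant constraints therefore converge as $l\to\infty$, while the stress threshold does not converge to $\bar r_{c2}$. At large finite $l$ the window survives as a crossover, in which redundant constraints are rare but the stress they create percolates.

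\section{Application to chalcogenides}

From (\ref{bounds}), the width of the intermediate phase at $l=\infty$ is
\begin{equation}\label{width}
\Delta\bar r=\frac{4(\eta_2-\eta_1)+2(1-\eta_1)f_c}{(5-2\eta_2)\,[\,5-2\eta_1+(1-\eta_1)f_c\,]} .
\end{equation}
This can be compared with \cite{Mic,MP}, bearing in mind that SICA identifies the stress transition by the appearance of a local motif and not by percolation.

The single transition found there for random bonding is confirmed. So is the widening with the ES content at the stress transition, since (\ref{width}) increases strictly with $\eta_2$ at fixed $\eta_1$. The role of the rings is nevertheless different, in two respects.

First, small rings are neither sufficient nor necessary. They open no window at finite $l$, while at $l=\infty$ a network without them has $\Delta\bar r=2f_c/[5(5+f_c)]>0$. Second, the widening comes from the rings formed between the two transitions. A constant ring content moves the window to higher $\bar r$, and the width then tends to zero as $\eta\to1$.

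The value of $\bar r_{c2}$ is the Maxwell count with Thorpe's correction of two constraints per four-membered ring \cite{Thorpe}. Theorem 2 shows that this value is reached and that stress percolates immediately beyond it. It contains no unknown constant and can be tested. The experimental values quoted in \cite{Mic} are $\bar r_{c2}=2.52$ for Ge--Se and $2.54$ for Si--Se. They require $\eta_2\simeq0.58$ and $0.65$ rings per Group IV atom. A smaller measured ring content would call for a further ingredient, such as broken angular constraints or other stressed rings.

\section{Application to solid electrolytes}

In a glass $(1-x)SiX_2-xM_2X$, with $X$ a Group VI atom and $M$ an alkali, the modifier breaks the bridges between tetrahedra. One therefore starts from the stressed network and removes constraints. We take the tetrahedra of a periodic net as bodies and the bridges as elements. A bridge carries four constraints, or three if its angular constraint is broken. Dangling $X$--$M$ ends transmit no force and are ignored.

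Let the bridges break at rates in $[c_0,1]$ satisfying (R2), during a time $T$. The rates may favour any $Q^n$ species, ES rings or clustering of the alkali, with finite energies of finite range. No configuration is forbidden. Formula (\ref{weight}) then shows that, given all the other breaking times, that of a given bridge has a density on $[0,T]$ between two positive constants.

Read backwards in time, this is a growth process in which some elements are present from the start. For $t<T$ it satisfies (\ref{erase}) and the lower bound in (\ref{delay}), and its positive arrival times are distinct. The proof of Theorem 1 uses nothing else besides translation invariance. In Step 2 one counts only arrivals at positive times, and $D-D^0$ starts from a non-negative value.

It follows that, if rigidity percolates at some modifier content, stress percolates at every smaller content. Local speciation energies of this kind cannot open a rigid window without percolating stress, in oxides or in sulfides rich in ES rings. The theorem also describes the other side of the threshold. Beyond the content at which stress ceases to percolate, no site is anchored, so every tetrahedron is displaced by some floppy mode of finite extent. Such local deformations are those invoked for cation mobility in \cite{Mic}.

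\section{Summary}

We have proved that local rules of irreversible growth cannot produce an interval of compositions with percolating rigidity and no percolating stress. For bond-bending networks and planar generic networks the two thresholds are equal, random bonding being a special case. In a three-dimensional chalcogenide network, the intermediate phase exists when stress is avoided on all scales and is absent at every finite range. Its boundaries are given by (\ref{bounds}).

The constant $f_c$ has been shown to be positive but has not been evaluated. We make no statement about the threshold point itself, or about general equilibrium ensembles in which bonds also switch. Within irreversible growth, rules obeying (R1) can give a true intermediate phase only if the total influence of one bond on the others is unbounded. Elastic interactions, which decay as the inverse cube of the distance, just fail to be summable in three dimensions. Whether they suffice remains open.

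\end{document}
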